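\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gam}{\Gamma}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Expanders, RAAGs and row reduction]{Expanders, right-angled Artin groups and row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Flores, Kahrobaei and Koberda that characterizes families of expander graphs in terms of their right-angled Artin groups. The difficult step is to show that the Cheeger constant of a graph equals the Cheeger constant of the cup product on the first cohomology of its group, and for this one must turn a subspace of cohomology into a set of vertices with small boundary. We show that the pivots of a row echelon form of the subspace are such a set, provided that the vertices at which its orthogonal complement vanishes are listed first. The argument takes one paragraph and applies to every finite simplicial graph over every field.
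\end{abstract}

\maketitle

\section{Introduction}

Expander families are sequences of sparse graphs in which every set of at most half the vertices has many neighbors. They are used throughout combinatorics, group theory and computer science~\cite{HLW}. This paper concerns a description of these families in terms of groups, which is due to Flores, Kahrobaei and Koberda~\cite{FKK}.

All our graphs are finite, nonempty and \emph{simplicial}, meaning undirected and without loops or multiple edges. The \emph{right-angled Artin group} of such a graph $\gam$ is
\[A(\gam)=\langle \mathrm{Vert}(\gam)\mid [a,b]=1\textrm{ for }\{a,b\}\in\mathrm{Edge}(\gam)\rangle.\]
By a theorem of Droms~\cite{Droms}, this group determines $\gam$. One may therefore ask to recognize a given property of $\gam$ from the group alone, with no preferred generators. This has been done, for example, for joins~\cite{Servatius}, colorability~\cite{FKKcol} and Hamiltonicity~\cite{FKKham}; see~\cite{Koberda} for a survey.

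For expansion, the relevant structure is the triple
\[(V,W,q)=(H^1(A(\gam),L),H^2(A(\gam),L),\smile),\]
where $L$ is a field. A Cheeger constant $h_V$ and a valence $d(V)$ are attached to such a triple in~\cite{FKK}; we recall the definitions in Section~\ref{sec:def}. We reprove the following three statements, the first of which carries the difficulty.

\begin{prop}[{\cite[Proposition 1.1]{FKK}}]\label{prop:main}
For every graph $\gam$ and every field $L$, the Cheeger constant $h_{\gam}$ of the graph equals the Cheeger constant $h_V$ of the triple above.
\end{prop}

\begin{thm}[{\cite[Theorem 1.2]{FKK}}]\label{thm:group}
Fix a field $L$. A sequence of graphs $\{\gam_i\}_{i\in\N}$ is a graph expander family exactly when the following three conditions hold.
\begin{enumerate}
\item The ranks of the groups $A(\gam_i)$ tend to infinity.
\item There is a single upper bound for the ranks of the centralizers of all nontrivial elements of all the groups $A(\gam_i)$.
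\item The Cheeger constants of the triples $(H^1(A(\gam_i),L),H^2(A(\gam_i),L),\smile)$ have a positive lower bound.
\end{enumerate}
\end{thm}

Here the \emph{rank} of a group is the least size of a generating set. The first two conditions can also be expressed in cohomology.

\begin{thm}[{\cite[Theorem 1.3]{FKK}}]\label{thm:vs}
Fix a field $L$. A sequence of graphs $\{\gam_i\}_{i\in\N}$ is a graph expander family exactly when the triples
\[\{(H^1(A(\gam_i),L),H^2(A(\gam_i),L),\smile)\}_{i\in\N}\]
form a vector space expander family.
\end{thm}

The hard inequality is $h_{\gam}\leq h_V$. Given a subspace $F\subset V$ with orthogonal complement $C$, one needs a set of $\dim F$ vertices having at most $\codim(F+C)$ neighbors. The proof in~\cite[Section 4]{FKK} begins with a set of vertices that indexes an invertible minor of $F$ and spans a subgraph with as few isolated vertices as possible. It then repairs this set by an induction, which exchanges vertices according to three cases and tracks coefficients through the successive changes of basis.

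Our observation is that a suitable set can be written down at once. View cohomology classes as functions on the vertices, list first the vertices at which all of $C$ vanishes, and take the pivots of $F$. A $2\times 2$ determinant shows that no neighbor of this set is a pivot of $F+C$, which gives the required bound. This is Lemma~\ref{lem:pivot}, and it replaces Lemmas 4.3--4.8 of~\cite{FKK}.

The remaining steps (valence, centralizers, and $h_V\leq h_{\gam}$) are condensed from~\cite{FKK}, and we prove them in full. We obtain what we need about the cup product directly from the presentation of $A(\gam)$, so no classifying space is required. The only theorem we quote is Servatius' description of centralizers. As in~\cite{FKK}, it is used only for condition (2) of Theorem~\ref{thm:group}.

Two earlier arguments are close to ours. First, passing from a subspace to its pivots is a known device for dimension expanders. It appears in the work of Dvir--Shpilka~\cite{DS} and Dvir--Wigderson~\cite{DW}, and Li, Qiao, Wigderson, Wigderson and Zhang~\cite[Proposition 4.4]{LQWWZ} use it to identify the vertex expansion of a graph with the dimension expansion of a tuple of elementary matrices. For the cup product an arbitrary order of the vertices does not work (Remark~\ref{rem:order}), and the new ingredient here is to let $C$ dictate the order.

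Second, Li and Qiao~\cite[Section 2.2]{LQ} recover the vertex connectivity of a graph from the same bilinear map. Starting from two orthogonal subspaces that meet trivially, they select a maximal invertible submatrix, find two complementary invertible blocks in it by Laplace expansion, and exclude edges between the blocks by comparing matrices of rank one. Their subject is connectivity, but their argument would also yield $h_{\gam}\leq h_V$ if applied to $F$ and a complement of $F\cap C$ in $C$. The proof below needs no such complement, no selection of minors and no Laplace expansion.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:coho} treats the cup product, centralizers and valence. Section~\ref{sec:cheeger} proves the lemma on pivots and deduces the three statements above.

\section{Expander families of graphs and of vector spaces}\label{sec:def}

The definitions in this section are those of~\cite{FKK}. A minimum over the empty set is taken to be $\infty$.

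\subsection{Graphs}
Let $\gam$ have $n$ vertices, and write $d(\gam)$ for its largest valence. For a set $X$ of vertices, the set $\partial X$ of \emph{neighbors} of $X$ consists of the vertices outside $X$ that are adjacent to some vertex of $X$. The \emph{Cheeger constant} of $\gam$ is
\[h_{\gam}=\min_{0<|X|\leq n/2}\frac{|\partial X|}{|X|}.\]

\begin{defin}
A sequence $\{\gam_i\}_{i\in\N}$ is a \emph{graph expander family} if
\[|\mathrm{Vert}(\gam_i)|\to\infty,\qquad \sup_i d(\gam_i)<\infty,\qquad \inf_i h_{\gam_i}>0.\]
\end{defin}

The last condition forces each $\gam_i$ to be connected.

\subsection{Vector spaces}
Let $q\colon V\times V\to W$ be a symmetric or anti-symmetric bilinear map of vector spaces over $L$, with $V$ of finite dimension. The \emph{orthogonal complement} of a subspace $F\subset V$ is
\[F^{\perp}=\{y\in V\mid q(f,y)=0\textrm{ for all }f\in F\},\]
and the \emph{Cheeger constant} of $(V,W,q)$ is
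\[h_V=\min_{0<\dim F\leq(\dim V)/2}\frac{\codim(F+F^{\perp})}{\dim F}.\]
In~\cite{FKK} the numerator appears in its expanded form
\[\dim V-\dim F-\dim F^{\perp}+\dim(F\cap F^{\perp}).\]
The \emph{$q$--valence} of $V$ is
\[d(V)=\min_{S,B}\ \max_{s\in S}\ |\{y\in B\mid q(s,y)\neq 0\}|,\]
where $S$ runs over the spanning sets of $V$ and $B$ over its bases.

\begin{defin}
A sequence $\{(V_i,W_i,q_i)\}_{i\in\N}$ is a \emph{vector space expander family} if
\[\dim V_i\to\infty,\qquad \sup_i d(V_i)<\infty,\qquad \inf_i h_{V_i}>0.\]
\end{defin}

\section{Cup products, centralizers and $q$--valence}\label{sec:coho}

From now on $\gam$ is a graph with $n$ vertices, $V=H^1(A(\gam),L)$ with trivial action on $L$, and $q$ is the cup product.

\subsection{The cup product in degree one}
The group $A(\gam)$ is generated by $n$ elements and has abelianization $\Z^n$. Restriction to the generators identifies $V=\Hom(A(\gam),L)$ with the space of all functions $\mathrm{Vert}(\gam)\to L$. Hence
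\begin{equation}\label{eq:rank}
\operatorname{rank}A(\gam)=n=\dim V.
\end{equation}
We write $v^*\in V$ for the indicator function of a vertex $v$. For vertices $a,b$ and classes $x,y\in V$, put
\[\omega_{ab}(x,y)=x(a)y(b)-x(b)y(a).\]
The next fact is standard, as is the use of the Heisenberg group to test the vanishing of a cup product (cf.~\cite{Dwyer}).

\begin{lem}\label{lem:cup}
We have $x\smile y=0$ if and only if $\omega_{ab}(x,y)=0$ for every edge $\{a,b\}$ of $\gam$.
\end{lem}

\begin{proof}
Let $H$ be the Heisenberg group, that is, $L^3$ with the product
\[(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=(\alpha+\alpha',\beta+\beta',\gamma+\gamma'+\alpha\beta').\]
The two factors commute exactly when $\alpha\beta'=\alpha'\beta$. The class $x\smile y$ is represented by the cocycle $(g,h)\mapsto x(g)y(h)$. It is therefore zero if and only if some function $z\colon A(\gam)\to L$ satisfies $z(gh)=z(g)+z(h)+x(g)y(h)$ for all $g,h$, which says that $(x,y,z)\colon A(\gam)\to H$ is a homomorphism. If there is such a homomorphism, then adjacent vertices $a,b$ have commuting images, so $\omega_{ab}(x,y)=0$. Conversely, if these equations hold, then $v\mapsto(x(v),y(v),0)$ respects the defining relations and extends to such a homomorphism.
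\end{proof}

\subsection{Ranks of centralizers}
We quote the Centralizer Theorem in the following form.

\begin{thm}[{Servatius~\cite[Section III]{Servatius}}]\label{thm:serv}
Let $1\neq g\in A(\gam)$ have minimal word length in its conjugacy class, and let $T$ be the set of vertices occurring in a shortest word for $g$. Let $T_1,\ldots,T_k$ be the components of the graph on $T$ in which distinct vertices are joined when they are not adjacent in $\gam$. Let $\Lambda$ be the subgraph of $\gam$ induced on the vertices adjacent to every vertex of $T$. Then the centralizer of $g$ is isomorphic to $\Z^k\times A(\Lambda)$.
\end{thm}

\begin{cor}\label{cor:cent}
The largest rank of the centralizer of a nontrivial element of $A(\gam)$ is $d(\gam)+1$.
\end{cor}

\begin{proof}
After conjugating, we may take $g$ as in Theorem~\ref{thm:serv}. Its centralizer has rank $k+|\mathrm{Vert}(\Lambda)|$. A vertex of $T_1$ is adjacent to all vertices of $T_2,\ldots,T_k$ and of $\Lambda$, so $k-1+|\mathrm{Vert}(\Lambda)|\leq d(\gam)$. Equality holds when $g$ is a vertex of largest valence.
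\end{proof}

\subsection{Valence and $q$--valence}

\begin{lem}\label{lem:val}
We have $d(V)=d(\gam)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cup}, $u^*\smile v^*\neq0$ exactly when $u$ and $v$ are adjacent. Taking $S=B=\{v^*\mid v\in\mathrm{Vert}(\gam)\}$ gives $d(V)\leq d(\gam)$.

Now let $S$ be any spanning set and $B$ any basis. Choose a vertex $a$ of valence $d(\gam)$ and an element $s\in S$ with $s(a)\neq0$. If $y\in V$ is supported on the neighbors of $a$, then $\omega_{ab}(s,y)=s(a)y(b)$ for each neighbor $b$. By Lemma~\ref{lem:cup}, the linear map $y\mapsto s\smile y$ is injective on the space of such $y$. It thus has rank at least $d(\gam)$, and so it is nonzero on at least $d(\gam)$ elements of $B$.
\end{proof}

\section{Pivots and Cheeger constants}\label{sec:cheeger}

\subsection{Comparing vertex sets with subspaces}
The two minimization problems of Section~\ref{sec:def} agree in each dimension separately.

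\begin{thm}\label{thm:profile}
For $0\leq k\leq n$, we have
\[\min_{|X|=k}|\partial X|=\min_{\dim F=k}\codim(F+F^{\perp}),\]
where $X$ runs over sets of vertices of $\gam$ and $F$ over subspaces of $V$.
\end{thm}

Suppose that the vertices are linearly ordered. The \emph{pivot} of a nonzero $x\in V$ is the first vertex at which $x$ is nonzero. For a subspace $U\subset V$, let $P(U)$ be the set of pivots of its nonzero elements. These are the pivot columns of a basis of $U$ in row echelon form, so $|P(U)|=\dim U$.

\begin{lem}\label{lem:pivot}
Let $F\subset V$ be a subspace and let $C=F^{\perp}$. Order the vertices so that those at which every element of $C$ vanishes come first. Then $\partial P(F)$ is disjoint from $P(F+C)$.
\end{lem}

\begin{proof}
Let $a$ be the pivot of $x\in F$, let $b$ be the pivot of $y=f+c$ with $f\in F$ and $c\in C$, and suppose that $a$ and $b$ are adjacent. We show that $b\in P(F)$. If $a<b$ then $y(a)=0$, and if $b<a$ then $x(b)=0$. Since $\omega_{ab}(x,c)=0$ by Lemma~\ref{lem:cup}, we get
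\[\omega_{ab}(x,f)=\omega_{ab}(x,y)=x(a)y(b)\neq0.\]
Thus the restrictions of $x$ and $f$ to $\{a,b\}$ form a basis of $L^2$. By Lemma~\ref{lem:cup} again, the restriction of any element of $C$ has zero determinant with both of them, and so is zero. Hence all of $C$ vanishes at $b$, and, by the choice of order, at every earlier vertex. It follows that $f$ agrees with $y$ up to and including $b$, so $b$ is the pivot of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Given $F$ of dimension $k$, order the vertices as in Lemma~\ref{lem:pivot} and put $X=P(F)$. Then $|X|=k$ and
\[|\partial X|\leq n-|P(F+F^{\perp})|=\codim(F+F^{\perp}).\]
Conversely, given $X$ of size $k$, let $F$ be the span of $\{v^*\mid v\in X\}$. By Lemma~\ref{lem:cup}, $F^{\perp}$ contains $v^*$ whenever $v\notin X\cup\partial X$. So $F+F^{\perp}$ contains $v^*$ for every $v\notin\partial X$, and its codimension is at most $|\partial X|$.
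\end{proof}

\begin{rem}\label{rem:order}
The hypothesis on the order cannot be dropped. Let $\gam$ have vertices $v_1,\ldots,v_4$ and the single edge $\{v_1,v_2\}$, and let $F=\langle v_1^*+v_3^*,v_2^*\rangle$. Then $F^{\perp}=\langle v_3^*,v_4^*\rangle$, so $F+F^{\perp}=V$. An order beginning with $v_3$ gives $P(F)=\{v_2,v_3\}$, which has the neighbor $v_1$. An order as in Lemma~\ref{lem:pivot} gives $P(F)=\{v_1,v_2\}$, which has none.
\end{rem}

\subsection{Deducing the main results}
Divide the equality of Theorem~\ref{thm:profile} by $k$ and minimize over $0<k\leq n/2$. This gives $h_{\gam}=h_V$, which is Proposition~\ref{prop:main}.

Now let $\{\gam_i\}_{i\in\N}$ be a sequence of graphs. Put $V_i=H^1(A(\gam_i),L)$, and let $r_i$ be the largest rank of the centralizer of a nontrivial element of $A(\gam_i)$. By~\eqref{eq:rank}, Corollary~\ref{cor:cent}, Lemma~\ref{lem:val} and Proposition~\ref{prop:main},
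\[|\mathrm{Vert}(\gam_i)|=\operatorname{rank}A(\gam_i)=\dim V_i,\qquad d(\gam_i)=r_i-1=d(V_i),\qquad h_{\gam_i}=h_{V_i}.\]
Each of the three conditions defining a graph expander family is therefore equivalent to the corresponding condition of Theorem~\ref{thm:group}, and to the corresponding condition defining a vector space expander family. This proves Theorems~\ref{thm:group} and~\ref{thm:vs}.\qed

\end{document}
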